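\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\title{\bf A Short Proof of the Star-Forest Bound\\ for Convex Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Star-Forest Bound}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Pach, Saghafian, and Schnider (2023) proved that $n-1$ plane star-forests are needed to decompose a complete convex geometric graph on $n$ vertices. We give a short proof of this theorem, without recoloring and without induction on $n$. It directly finds $n-1$ edges, no two of which can lie in the same star-forest.
\end{abstract}

\section{Introduction}\label{intro}
Many classical results in graph theory tell us how many simple pieces are needed to build a complete graph. For example, by the Graham--Pollak theorem~\cite{GrPo71}, every partition of the edges of $K_n$ into complete bipartite graphs has at least $n-1$ parts. If the graph is drawn in the plane, it is natural to require, in addition, that no piece contain a crossing. This leads to the geometric versions of thickness and arboricity; see~\cite{DuW07}.
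\smallskip

In a \emph{complete convex geometric graph}, the vertices are the corners of a convex polygon, and every two of them are joined by a straight-line segment. Two edges \emph{intersect} if they cross or share an endpoint. A \emph{star} is a tree in which one vertex, its \emph{center}, is adjacent to all the others, and a \emph{star-forest} is a union of vertex-disjoint stars. A star-forest is \emph{plane} if no two of its edges cross. A \emph{decomposition} of a graph is a partition of its edge set.

Akiyama and Kano~\cite{AkK85} showed that $\lceil n/2\rceil+1$ star-forests suffice to decompose the abstract graph $K_n$. Dujmovi\'c and Wood~\cite{DuW07} asked whether, for points in convex position and plane star-forests, one can do any better than the obvious decomposition into $n-1$ stars. Pach, Saghafian, and Schnider proved that one cannot.

\begin{thm}[\cite{PSS25}]\label{Thm1}
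For every $n\ge 1$, any decomposition of a complete convex geometric graph on $n$ vertices into plane star-forests has at least $n-1$ parts.
\end{thm}

Their proof, the only earlier one that we know of, modifies a covering by star-forests step by step. It runs an induction on the lengths of the edges, with two kinds of recoloring and an invariant that both must preserve, until one star-forest becomes a spanning star. The center of this star is then deleted, and a second induction, on $n$, completes the argument.

In this note, we leave the decomposition untouched. All we retain from it is which endpoint of each edge is the center of its star, and we prove the following stronger statement.

\begin{thm}\label{Thm2}
Let $n\ge 1$. For every edge of a complete convex geometric graph on $n$ vertices, choose one of its endpoints arbitrarily, and call it the center of the edge. Then there are $n-1$ pairwise intersecting edges whose centers are all distinct.
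\end{thm}

Convexity is essential in both theorems: for every even $n$, Anti\'c, Gli\v{s}i\'c, and Milivoj\v{c}evi\'c~\cite{AGM24} found $n$ points whose complete geometric graph decomposes into $n/2+1$ plane star-forests.

The edges in Theorem~\ref{Thm2} will be the games of a contest between two teams of vertices. Several ingredients are familiar. Centers of edges were already used in~\cite{PSS25}. Families of pairwise intersecting chords, or \emph{convex thrackles}, are known to correspond to monotone lattice paths~\cite{FJVW18}, and our contests trace out such paths. The contest follows the usual ``winner stays on'' rule, a random version of which was studied by Kaminsky, Luks, and Nelson~\cite{KLN84}. Our only lemma, which may well be folklore, rests on the simplest case of the Knaster--Tarski fixed point theorem~\cite{Ta55}. The proof below does not assume any of these results.

Section~\ref{sec:2} deduces Theorem~\ref{Thm1} from Theorem~\ref{Thm2}, which is proved in Section~\ref{sec:3}.

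\section{Centers of edges--Proof of Theorem~\ref{Thm1}}\label{sec:2}

\begin{proof}
Consider a decomposition into plane star-forests. Fix a center for each star (for a single edge, either endpoint will do), and give every edge the center of its star. If two edges of the same plane star-forest intersect, then they share an endpoint, so they belong to the same star and have the same center. Hence, the $n-1$ edges provided by Theorem~\ref{Thm2} lie in $n-1$ different star-forests. \qed
\end{proof}

\section{Team contests--Proof of Theorem~\ref{Thm2}}\label{sec:3}
Label the vertices $1,2,\ldots,n$ in clockwise order. We think of them as players, and of every edge as a game in which \emph{the center is eliminated by the other endpoint}.

\begin{defin}
Let $X$ and $Y$ be disjoint sets of vertices (``teams''), not both empty. In the \emph{increasing contest} between $X$ and $Y$, as long as both teams have players left, the smallest remaining player of $X$ plays the smallest remaining player of $Y$. The team that has no players left at the end \emph{loses}, and the other one \emph{wins}. The \emph{decreasing contest} is defined in the same way, with ``largest'' in place of ``smallest''.
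\end{defin}

\begin{lem}\label{reverse}
The increasing and the decreasing contest have the same winner.
\end{lem}

\begin{proof}
An empty team loses both contests, so let $X,Y\neq\emptyset$. Suppose that one team, say $X$, loses the increasing contest, while $Y$ loses the decreasing one. For $x\in X$, let $f(x)\in Y$ be the player who eliminates $x$ in the increasing contest. For $y\in Y$, let $g(y)\in X$ be the player who eliminates $y$ in the decreasing contest.

In each contest, the two teams are traversed in the same direction, so $f$ and $g$ are nondecreasing. Hence, so is $h=g\circ f:X\to X$. Starting from $x_0=\min X$, the sequence $x_0\le h(x_0)\le h(h(x_0))\le\cdots$ must reach a fixed point $x$ of $h$. For $y=f(x)$, we have $g(y)=x$. Thus, both $x$ and $y$ are the center of the edge $xy$, a contradiction. \qed
\end{proof}

We can therefore say that one team \emph{beats} another, without specifying the direction of the contest. The idea is now to find a player whose choice of team decides the outcome, and to let this player join the weaker side.

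\begin{proof}[of Theorem~\ref{Thm2}]
We may assume that $n\ge 2$. Let $r\ge 1$ be the smallest number such that $\{1,\ldots,r\}$ beats $\{r+1,\ldots,n\}$. It exists, because $r=n$ has this property. Put $A=\{1,\ldots,r-1\}$ and $B=\{r+1,\ldots,n\}$. Then
\begin{equation}\label{decisive}
A\cup\{r\}\ \text{ beats }\ B, \qquad\text{and}\qquad B\cup\{r\}\ \text{ beats }\ A.
\end{equation}
The second statement follows from the minimality of $r$ (and is trivial if $r=1$).

If $B$ beats $A$, play the increasing contest between $A\cup\{r\}$ and $B$. Since $r$ is the last in its team to play, this contest begins with the increasing contest between $A$ and $B$, in which all of $A$ is eliminated. By~\eqref{decisive}, it ends with all of $B$ eliminated and $r$ surviving. If $A$ beats $B$, play the decreasing contest between $A$ and $B\cup\{r\}$ instead. Again $r$ is the last in its team to play, so all of $B$ is eliminated, and then, by~\eqref{decisive}, all of $A$.

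In either case, $n-1$ games are played. Their centers are the eliminated players, so they are distinct. Moreover, all players of one team are smaller than all players of the other, and the teams are traversed in the same direction. Hence, any two of the games can be written as $ab$ and $a'b'$, with
\[a\le a'<b\le b'.\]
If $a=a'$ or $b=b'$, these edges share an endpoint. Otherwise, their endpoints alternate around the convex polygon, so they cross. \qed
\end{proof}

The number $n-1$ in Theorem~\ref{Thm2} is best possible: if every edge is centered at its smaller endpoint, then the vertex $n$ is not the center of any edge.

\end{document}
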